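\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\im}{\,{\rm Im}\,}

\begin{document}
\title{Soliton resolution and sharp velocity limits in deformable nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-distance evolution of an arbitrary smooth, exponentially localized beam in a lattice induced by a periodic wave in a self-defocusing Kerr medium. We prove that the beam decays uniformly except along finitely many rays, and that along each non-degenerate ray it converges to an exact gap soliton on a displaced lattice. The possible ray velocities fill an interval whose ends we find in closed form, for any lattice depth and imbalance. No beam can remain localized beyond these limits.
\end{abstract}

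\maketitle

A periodic light pattern in a nonlinear medium acts as a lattice for a second, mutually incoherent beam. Unlike a fabricated grating, this lattice yields to the beam, and the two can form a composite gap soliton~\cite{Des,Exp}. For the Kerr nonlinearity such solitons are known exactly. Shin~\cite{Shin} constructed them by a Darboux transformation and calculated their velocities. Sukhorukov~\cite{Sukh} included imbalanced lattices (see also Ref.~\cite{Shin2}). By scanning the soliton parameter, he found that in a self-defocusing medium the family ends at critical velocities which depend on the imbalance. These results concern special solutions, with the lattice deformation prepared exactly. They do not tell us what happens to any other input, or whether some other localized state can move faster.

General inputs have been treated in two neighboring problems. For a single field on a periodic background, exact solitons~\cite{Tak} and long-distance asymptotics~\cite{MT,Fan} are available, but there is no probe beam. For two fields, the scattering theory~\cite{PAB} and asymptotics~\cite{Geng} have been developed on a constant background, where there is no lattice. In this Letter, we treat two fields on a self-defocusing lattice, without assuming that the beam or the deformation is small. We prove that the probe beam survives only along finitely many rays, identify the limiting solitons, and obtain the exact critical velocities.

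We consider the Manakov equations~\cite{Man} for the lattice and probe envelopes $E=(E_1,E_2)^T$,
\be\label{nls}
iE_z+E_{xx}-2|E|^2E=0 .
\ee
The lattices~\cite{Carr,Sukh} are $E=(q(x)e^{i\beta z},0)^T$, where $q_{xx}=\beta q+2|q|^2q$. They have the invariants $C=\im(q^*q_x)$ and $H=|q_x|^2-\beta|q|^2-|q|^4$. The intensity $n=|q|^2$ obeys
\be\label{cubic}
n_x^2=4(n^3+\beta n^2+Hn-C^2)=4(n-a_1^2)(n-a_2^2)(n-a_3^2),
\ee
with $|a_1|<a_2<a_3$ and $C=a_1a_2a_3$. Thus $n=a_1^2+m\kappa^2{\rm sn}^2(\kappa x,m)$, where $\kappa^2=a_3^2-a_1^2$ and $m\kappa^2=a_2^2-a_1^2$. The period is $d=2\mathsf K/\kappa$, and the mean intensity is $\bar n=a_1^2+\Delta$ with $\Delta=\kappa^2(1-\mathsf E/\mathsf K)$. Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals with parameter $m$. The signed number $a_1$ measures the imbalance. A translate of $q$, multiplied by a constant phase, will be called a \emph{copy} of the lattice.

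Equation~(\ref{nls}) is the compatibility condition of $\psi_x=U\psi$ and $\psi_z=V\psi$, where $\psi=(f,\phi)$, $\phi\in\mathbb C^2$, $\lambda=\xi+i\eta$, and
\be\label{lax}
U=\begin{pmatrix}-2i\lambda&E^T\\E^*&0\end{pmatrix},\qquad
V=\begin{pmatrix}-4i\lambda^2-i|E|^2&2\lambda E^T+iE_x^T\\2\lambda E^*-iE_x^*&iE^*E^T\end{pmatrix}.
\ee
We denote the basis vectors by $\mathbf e_k$ and the matrix units by $e_{kl}$. We put $J={\rm diag}(1,-1,-1)$ and $\langle u,w\rangle=u^\dagger Jw$. The product of a solution at $\lambda^*$ with a solution at $\lambda$ is independent of $x$ and $z$. Moreover,
\be\label{N}
N[\psi]\equiv-\langle\psi,\psi\rangle=|\phi|^2-|f|^2,\qquad N_x=-4\eta|f|^2 .
\ee

We first describe the spectrum of the undeformed lattice. One solution of Eqs.~(\ref{lax}) is $\chi_3=\mathbf e_3$. The other two are Floquet solutions $\chi_{1,2}$, which at $z=0$ are eigenvectors, with eigenvalues $\pm y$, of
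\be\label{Q}
Q=\begin{pmatrix}\lambda^2+\frac12|q|^2+\frac14\beta&i\lambda q-\frac12q_x\\[2pt] i\lambda q^*+\frac12q_x^*&-\lambda^2-\frac12|q|^2-\frac14\beta\end{pmatrix},\qquad
y^2=P(\lambda)=\lambda^4+\frac{\beta}{2}\lambda^2+C\lambda+\frac{\beta^2}{16}-\frac H4 .
\ee
The roots of $P$, in increasing order, are
\[
\mu_1=-\tfrac12(a_1+a_2+a_3),\quad \mu_2=\mu_1+a_1+a_2,\quad \mu_3=\mu_1+a_1+a_3,\quad \mu_4=\mu_1+a_2+a_3 .
\]
The intervals $(\mu_1,\mu_2)$ and $(\mu_3,\mu_4)$ are the gaps. The rest of the real axis forms the bands $\Sigma$. We cut the plane along the gaps and take $y\sim\lambda^2$ at infinity. Then $|\chi_k|e^{-\re\theta_k}$ is periodic in $x$ and independent of $z$, where
\be\label{theta}
\theta_1=-i[(p+\lambda)x+2(y+\lambda^2)z],\qquad \theta_2=i[(p-\lambda)x+2(y-\lambda^2)z],\qquad\theta_3=0 .
\ee
First-order perturbation of the Floquet exponent gives the derivative of the quasi-momentum as the mean of $Q_{11}/y$. Hence $p'=(\lambda^2-b^2)/y$, with $b^2=-\beta/4-\bar n/2$, and we fix $p-\lambda\to0$ at infinity. The function $p$ is real on $\Sigma$. Therefore $\pm b$ lie one in each gap, and $\gamma(t)=\im p(t+i0)$ is positive in the gaps.

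The solitons of Refs.~\cite{Shin,Sukh} are labeled by a point $\lambda_0=\xi_0+i\eta_0$ of the upper half-plane:
\be\label{sol}
S=\begin{pmatrix}qe^{i\beta z}\\0\end{pmatrix}-4\eta_0\frac{f\phi^*}{N[\psi]},\qquad \psi=(f,\phi)=\chi_2(\lambda_0^*)+c\,\mathbf e_3,\quad c\ne0 .
\ee
By Eq.~(\ref{N}), $N[\psi]$ increases from $|c|^2$ to infinity, so $S$ is regular and its probe power is $\int|S_2|^2dx=4\eta_0$. The soliton follows a line $\re\theta_2={\rm const}$, and its velocity is $v(\lambda_0)$, where
\be\label{vel}
v(\lambda)=-\frac{2\im(y-\lambda^2)}{\im(p-\lambda)} .
\ee
For real $t$ in a gap, $v(t)\equiv v(t+i0)$ is the velocity of a dark soliton on the lattice~\cite{Tak}.

We now find the range of these velocities. The functions $p-\lambda$ and $y-\lambda^2$ are bounded and analytic for $\eta>0$, and real on $\Sigma$. Applying the Poisson formula to both gives
\be\label{avg}
v(\lambda)=\int_{\rm gaps}\frac{v(t)\gamma(t)\,dt}{|t-\lambda|^2}\bigg/\int_{\rm gaps}\frac{\gamma(t)\,dt}{|t-\lambda|^2}.
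\ee
A bright soliton thus moves with an average of the dark-soliton velocities. Near a band edge $\mu$, both functions are analytic in a local parameter $\sqrt{\pm(\lambda-\mu)}$ which is real on the band. Consequently $v(\lambda)\to v(\mu)=-P'(\mu)/(\mu^2-b^2)$ as $\lambda\to\mu$. These four numbers are the Whitham speeds of the lattice~\cite{Whit}.

Put $v_+=v(\mu_1)$ and $F(t)=\im(v_+p+2y)=\gamma(t)[v_+-v(t)]$. In the left gap, $y=-i\sqrt{-P}$ and $F'=h/\sqrt{-P}$, where $h=P'+v_+(t^2-b^2)$. The cubic $h$ vanishes at $\mu_1$. By Rolle's theorem it also vanishes inside each gap, since $F=0$ at all four edges. It has no other zeros, so $F$ rises and then falls across the left gap. This proves $0<v(t)<v_+$ there. The reflection $x\to-x$ gives $v_-<v(t)<0$ in the right gap, where $v_-=v(\mu_4)$. By Eq.~(\ref{avg}) and continuity, \emph{$v(\lambda)$ maps the upper half-plane onto the open interval $(v_-,v_+)$}. Since $-P'(\mu_1)=(a_1+a_2)(a_1+a_3)(a_2+a_3)$ and $\mu_1^2-b^2=\frac12[(a_1+a_2)(a_1+a_3)+\Delta]$, we obtain
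\be\label{vpm}
v_\pm=\pm2(a_2+a_3)\frac{B_\pm}{B_\pm+\Delta},\qquad B_\pm=(a_2\pm a_1)(a_3\pm a_1).
\ee

We turn to general inputs. Let $E(x,0)$ be any smooth field which, with all its derivatives, approaches $(q_\pm,0)^T$ as $O(e^{-\epsilon|x|})$ for $x\to\pm\infty$. Here $\epsilon>0$, and $q_\pm$ are any two copies of the lattice. Subtracting a smooth interpolation between the two copies leaves a field $u$ whose evolution is locally well posed in every Sobolev space $H^\ell$, $\ell\ge1$. Conservation of the renormalized energy gives $\|u_x\|_2^2+\|u\|_4^4\lesssim1+\|u\|_2^2$, and then $\partial_z\|u\|_2^2\lesssim1+\|u\|_2^2$. The solution therefore exists for all $z$, and it conserves $\|E_2\|_2$. Throughout, $\lesssim$ hides constants independent of $x$ and $z$.

The outcome is fixed by a scattering problem at $z=0$. By Levinson's theorem~\cite{CL}, at each end there are three solutions asymptotic to the $\chi_k$ of $q_\pm$, locally analytic in $\lambda$ for $\eta\neq0$. For $\eta>0$, let $\psi_1\sim\chi_1$ be the solution which decays at $-\infty$, and $\psi_2\sim\chi_2$ the one which decays at $+\infty$. The solutions bounded at $+\infty$ form a plane $\mathcal N$, and they tend there to multiples of $\mathbf e_3$. Equation~(\ref{N}) shows that $N>0$ on $\mathcal N\setminus\{0\}$, while $N[\psi_1]<0$. Hence there is a unique bounded solution with
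\be\label{T}
\psi_3\to\mathbf e_3\quad(x\to-\infty),\qquad \psi_3\to T(\lambda)\,\mathbf e_3\quad(x\to+\infty).
\ee
For $\eta<0$ we interchange the two ends in these definitions. We extend the $\psi_k$ to $z>0$ by Eqs.~(\ref{lax}). Their limits at $x\to\pm\infty$, and the signs of $N$, persist because $V$ is bounded on finite $z$-intervals and $V\mathbf e_3\to0$ at both ends. These limits give $\langle\psi_k(\lambda^*),\psi_l(\lambda)\rangle=W_k\delta_{kl}$, with $W_3=-T$ for $\eta>0$. We shall work with the complementary projectors
\be\label{Pi}
\Pi_k(x,z,\lambda)=\psi_k(\lambda)\psi_k(\lambda^*)^\dagger J/W_k,\qquad \partial_x\Pi_k=[U,\Pi_k],\qquad\Pi_k(\lambda^*)=J\Pi_k(\lambda)^\dagger J.
\ee
The projector $\Pi_1$ has kernel $\mathcal N$ and is analytic for $\eta\ne0$.

The Volterra equations for $\psi_{1,2}$ have the usual consequences of exponential decay. These solutions continue analytically through the real axis from either side, in the local parameter at the edges. Through a gap, $\psi_1$ continues into a multiple of $\psi_2$, and vice versa. At $z=0$, $\psi_ke^{-\theta_k}\to\mathbf e_k$ ($k=1,2$) as $\lambda\to\infty$ in the closed half-planes. The solution $\psi_3$ is recovered from its orthogonality to $\psi_{1,2}(\lambda^*)$. Evaluating $\det(\psi_1,\psi_2,\psi_3)$ at the two ends shows that $T$ equals $W_2/W_1$ times a ratio of lattice Wronskians, and that $|T|\to1$ at infinity. Hence $T$ has finitely many zeros for $\eta\ge0$, and $|T|\gtrsim\eta^\ell$ for some $\ell$ and small $\eta$. We call the zeros $\lambda_j$ of $T$ with $\eta_j>0$ the \emph{bright eigenvalues}, and put $v_j=v(\lambda_j)$. The finitely many zeros of $W_1$ inside the gaps are the \emph{dark eigenvalues}. A bright eigenvalue is \emph{non-degenerate} if it is simple and no other eigenvalue has the same velocity.

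Our main result consists of two statements about the limit $z\to\infty$.

(A) \emph{For every such input and every $\delta>0$, $E_2\to0$ uniformly in the region where $|x/z-v_j|\ge\delta$ for all $j$. This region contains $x\ge v_+z$ and $x\le v_-z$ when $\delta$ is small. If the velocities of the dark eigenvalues are excluded as well, then on intervals of fixed length $E_1$ approaches the set of copies of the lattice.}

(B) \emph{For each non-degenerate $\lambda_j$ there is a trajectory $X_j(z)=v_jz+o(z)$ such that $E-S^{(j)}\to0$ uniformly for bounded $|x-X_j|$. Here $S^{(j)}$ is an exact profile~(\ref{sol}) with $\lambda_0=\lambda_j$, whose lattice copy and constant $c$ may depend on $z$. If all bright eigenvalues are non-degenerate, then}
\be\label{res}
\sup_x\Big|E_2(x,z)-\sum_jS_2^{(j)}\Big|\to0 .
\ee

We prove these statements in five steps, by classifying all the profiles which the field can approach. Such a use of limit points is inspired by Remling's work on Jacobi matrices~\cite{Rem}.

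\emph{First, we bound the field uniformly in $z$.} Let $\eta>0$, and let $M=\sup_x|E|$ at a given $z$. On $\mathcal N$, the ratio $\rho=|f|/|\phi|<1$ satisfies $\rho_x\ge2\eta\rho-M(1-\rho^2)$. If the right-hand side were positive anywhere, $\rho$ would reach $1$. The same argument applies to $\rho=|\phi|/|f|$ for $\psi_1$, with $x$ reversed, and to $\eta<0$. In all cases $2|\eta|\rho\le M(1-\rho^2)$, so that
\be\label{cone}
\rho\le\min(1,M/2|\eta|),\qquad|\psi|^2\le(1+M/|\eta|)\,|N[\psi]| .
\ee
Put $G=J(2\Pi_1-1)$. For a unit vector $u=u_++u_-$, with $u_+=\Pi_1u$, the function $g=u^\dagger Gu$ has
\be\label{g}
\re g=|N[u_+]|+N[u_-]>0 .
\ee
The vector $s=\phi/f$ of $\psi_1$ solves $s_x=E^*+2i\lambda s-s(E^Ts)$. This equation has a unique formal solution
\be\label{series}
s=\frac{iE^*}{2\lambda}+\frac{E_x^*}{4\lambda^2}+\dots,
\ee
whose coefficient of $\lambda^{-\ell-1}$ is a nonzero multiple of $\partial_x^\ell E^*$ plus a polynomial in lower derivatives. By Eq.~(\ref{cone}), it is the asymptotic series of $s$ as $\lambda\to\pm i\infty$.

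At $x=z=0$, Eq.~(\ref{series}) also holds for $s(\lambda\pm i0)$ with large real $\lambda$. To see this, take the exact lattice solution on a half-line, and add the difference of the truncated series for $E$ and for the lattice. The residual is $O(|\lambda|^{-\ell}e^{-\epsilon|x|})$, while the error equation has growth rate $o(1)$, so Gronwall's inequality applies. Thus $s(\lambda+i0)-s(\lambda-i0)$ decays faster than any power. It follows that $G(0,0,\lambda+i0)=1+o(1)$ is Hermitian up to $O(|\lambda|^{-\ell})$, for every $\ell$.

Let $\Phi(x,z,\lambda)$ be the fundamental matrix of Eqs.~(\ref{lax}) with $\Phi(0,0)=1$. It is entire in $\lambda$, and for real $\lambda$
\be\label{cong}
G(x,z)=(\Phi^{-1})^\dagger G(0,0)\,\Phi^{-1}.
\ee
A congruence preserves the set of arguments of a quadratic form. Together with $|\arg g|\le\pi/2$, this gives $|\arg g(t+i0)|\lesssim(1+|t|)^{-\ell}$ for all $u$, $x$ and $z$. As in the trace formulas of Ref.~\cite{GS}, we use $g(i\infty)=1$ to write
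\be
\log g(\lambda)=\frac1\pi\int\frac{\arg g(t+i0)}{t-\lambda}\,dt .
\ee
Every coefficient in the expansion of $g$ at $i\infty$ is therefore bounded uniformly in $x$ and $z$. By polarization the same holds for $\Pi_1$, whose first column is proportional to $(1,s)$. Equation~(\ref{series}) now shows that $E$ and all its $x$-derivatives are uniformly bounded.

We may thus take $M$ independent of $z$. Since $N[\psi_3]\le1$, Eqs.~(\ref{cone}) and~(\ref{g}) give, for $\eta>0$,
\be\label{bounds}
|\psi_3|^2\lesssim1+\eta^{-1},\qquad\|\Pi_1\|\lesssim1+\eta^{-1},\qquad\|\Pi_{2,3}\|\lesssim(1+\eta^{-1})/|T| ,
\ee
with symmetric bounds for $\eta<0$. For $\psi_3$ we also have $4\eta\|f\|_2^2\le1$, and hence $|\phi_2-1|\le\|E_2\|_2/(2\sqrt\eta)$. With Eq.~(\ref{cone}), this shows that $\Pi_3\to e_{33}$ as $\lambda\to i\infty$, uniformly in $x$ and $z$.

\emph{Second, we show that the eigenfunctions grow no faster than on the undeformed lattice.} Take any sequence $(x_n,z_n)$ with $z_n\to\infty$, and put $L=|x_n|+z_n$. We claim that along it
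\be\label{growth}
|\psi_k|\le e^{\re\theta_k+o(L)},\qquad
\int_I\|\Phi\|^2d\lambda\lesssim1,\qquad
\|\Phi\|\le e^{c_I|\eta|L+o(L)} .
\ee
The first estimate is locally uniform off the real axis and, for $k=1,2$, also across the gaps. Here $I$ is any compact interval inside a band, and the last estimate is uniform in a complex neighborhood of $I$.

On $I$, the vector $\chi_1$ belongs to a simple real eigenvalue of $Q$, which is self-adjoint for $\langle\cdot,\cdot\rangle$. It is therefore not null, and $N[\psi_1(\lambda\pm i0)]<0$. The kernel of $\Pi_1$ is orthogonal to $\psi_1(\lambda-i0)$, so $N$ is positive definite on it. Hence Eq.~(\ref{g}) holds on $I$, and Eq.~(\ref{cong}) gives $\re{\rm tr}\,G\gtrsim\|\Phi^{-1}\|^2=\|\Phi\|^2$. The positive harmonic function $\re{\rm tr}\,G$ is bounded at $\lambda=i$, which proves the second estimate (this device is from Ref.~\cite{LS}).

The subharmonic functions $L^{-1}\log\|\Phi\|$ are locally uniformly bounded above, and their positive parts tend to zero in $L^1(I)$ for every $I$. The Poisson estimate in half-discs bounds their upper limit by $c_I|\eta|$ for $\eta\ne0$. The sub-mean inequality extends this bound to $\eta=0$, and Hartogs' lemma~\cite{Hor} makes it uniform. This is the third estimate.

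For the first estimate, let $(\psi,\theta)$ denote $(\psi_1,\theta_1)$ for $\eta>0$ and $(\psi_2,\theta_2)$ for $\eta<0$, or the opposite choice. Then $\re\theta$ is harmonic in $\mathbb C\setminus\Sigma$, and $\psi$ is analytic there up to local normalization. The upper semicontinuous regularization $w$ of $\limsup L^{-1}(\log|\psi|-\re\theta)$ is therefore subharmonic. By the third estimate, $w\lesssim|\eta|$ near interior points of the bands. Next we integrate Eqs.~(\ref{lax}) for $\log|f|$ in the case of $\psi_1$, and for $\log|\phi|$ in the case of $\psi_2$. Using Eq.~(\ref{cone}) and the boundedness of $p-\lambda$ and $y-\lambda^2$, we find $w\lesssim1+|\lambda|/(1+|\eta|)$. Thus $w$ is bounded above on both axes and grows at most linearly. The Phragm\'en--Lindel\"of theorem in each quadrant shows that $w$ is bounded above everywhere. The maximum principle, in which finitely many boundary points may be ignored~\cite{Ran}, then gives $w\le0$. Hartogs' lemma completes the proof for $k=1,2$. The case $k=3$ is contained in Eq.~(\ref{bounds}).

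\emph{Third, we show that the jumps across the bands disappear in the limit.} After passing to a subsequence, $x_n/z_n\to v\in[-\infty,\infty]$, and $E(x_n+x,z_n)\to E^\infty(x)$ locally uniformly with all derivatives. By Montel's theorem, $\psi_3$ and $\Pi_k$ likewise have limits $\psi_3^\infty$ and $\Pi_k^\infty$ for nonreal $\lambda\ne\lambda_j,\lambda_j^*$. Near the bands, $L^{-1}\re\theta_k\to\eta\nu_k(\xi)+O(\eta^2)$. By Eq.~(\ref{theta}), each difference $\nu_k-\nu_l$ is a polynomial plus a nonzero polynomial divided by $y$, so it has finitely many zeros. Choose $I$ to avoid these zeros and the real zeros of $T$.

Let $\Psi^\pm=(\psi_1^\pm,\psi_2^\pm,\psi_3^\pm)$ be the boundary values on $I$. The jump matrix is independent of $x$ and $z$, and equals
\be
(\Psi^-)^{-1}\Psi^+={\rm diag}(W_k^*)^{-1}\,(\Psi^+)^\dagger J\Psi^+ .
\ee
The form $\langle\cdot,\cdot\rangle$ is positive on $\psi_1^+$ and negative definite on the plane of $\psi_2^+$ and $\psi_3^+$. All principal minors of the jump matrix are therefore nonzero, and it has a triangular factorization for \emph{every} ordering of the indices.

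Following the idea of nonlinear steepest descent~\cite{DZ}, we temporarily relabel the indices so that $\nu_k$ increases. We then factor the jump as $\mathcal L\,\mathcal U$, with $\mathcal L$ lower and $\mathcal U$ upper triangular. Conjugating $e_{kk}$ by $\Psi^+\mathcal U^{-1}=\Psi^-\mathcal L$ gives
\be\label{jump}
\Pi_k^+-\Pi_k^-=\sum_{l<r}c_{lr}\,\psi_l^+(\psi_r^-)^\dagger J+\sum_{l>r}c_{lr}\,\psi_l^-(\psi_r^+)^\dagger J ,
\ee
where the $c_{lr}(\lambda)$ are continuous and independent of $x$ and $z$.

Each term tends weakly to zero along our sequence. Indeed, for $l<r$ let $R_n(\lambda)=\psi_l(\lambda)\psi_r(\lambda^*)^\dagger$, which is analytic for $\eta>0$. Let $h$ be continuous, with support at a distance $\delta$ from the ends of $I$. Let $h_n$ be its convolution with $\sqrt{L/\pi}\,e^{-L\lambda^2}$. Since $R_n$ is bounded in $L^1(I)$ by Eq.~(\ref{growth}), $\int_I(h-h_n)R_n\,d\lambda\to0$. In $\int_Ih_nR_n\,d\lambda$ we replace $I$ by the other three sides of a rectangle of height $\varepsilon$. By Eq.~(\ref{growth}), the integrand is at most
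\[
e^{L(\varepsilon^2-c'\varepsilon+o(1))}\ \ \text{on the top},\qquad e^{L(\varepsilon^2+2c_I\varepsilon-\delta^2+o(1))}\ \ \text{on the vertical sides},
\]
with $c'>0$. Both bounds tend to zero if $\varepsilon$ is small. For $l>r$ we use the lower half-plane.

The bounds~(\ref{bounds}) ensure that the boundary values $\Pi_k^\pm$ converge, as distributions, to those of $\Pi_k^\infty$. The two boundary values of $\Pi_k^\infty$ therefore coincide, and so $\Pi_k^\infty$ is analytic across $I$~\cite{Hor}. It suffices to check this at $x=0$, because the transfer matrix of $E^\infty$ is entire.

\emph{Fourth, we locate the remaining singularities.} We use an elementary fact. If $F$ is analytic in a disc of radius $r$ with real center $t$, and $|F|\le|\eta|^{-\ell}$, then $|F|\lesssim r^{-\ell}$ in the concentric disc of radius $r/2$. This follows from the maximum principle for $[(\lambda-t)^2-r^2]^\ell F$.

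In the gaps, away from dark eigenvalues, $\Pi_1$ and $\Pi_2$ continue into each other, and $\Pi_3$ is analytic. By the fact just stated and Eq.~(\ref{bounds}), this passes to the limit. The same fact shows that the finitely many real singularities of $\Pi_3^\infty$ are at most poles, and that the $\Pi_k^\infty$ are bounded at infinity. Hence \emph{$\Pi_3^\infty$ is a rational function of $\lambda$, equal to $e_{33}$ at infinity}.

It has no real poles. Suppose that $t$ is one, and let $u(x,\lambda)$ be a solution for $E^\infty$ which spans the range of $\Pi_3^\infty$ and is analytic and nonzero near $t$. By Eq.~(\ref{Pi}), a pole requires $N[u(x,t)]=0$, so the first component of $u$ obeys $|f|^2=|u|^2/2>0$ at $t$. On both sides of the axis $N[u]\ge0$, whence $N[u(x,t+i\eta)]=O(\eta^2)$. It follows that $\int_0^1|f|^2N^{-1}dx\gtrsim\eta^{-2}$. However, this integral does not depend on the normalization of $u$, and for $\psi_3$ Eq.~(\ref{N}) gives
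\be
\int_{-\infty}^{\infty}\frac{|f|^2}{N}\,dx=-\frac{\log|T|}{2\eta}\lesssim\frac1\eta\log\frac1\eta .
\ee
The limit inherits this upper bound, which is a contradiction.

A pole at $\lambda_j$ can survive only if $v=v_j$. Near $\lambda_j$ we have $\psi_3=T\tilde\psi+\alpha(\lambda)\psi_2$, with $\tilde\psi$ and $\alpha$ analytic. The principal part of $\Pi_3$ is thus that of $-\alpha\psi_2(\lambda)\psi_3(\lambda^*)^\dagger J/T$. At $\lambda_j$,
\[
\re\theta_2=-\im(p-\lambda_j)\,(x-v_jz),\qquad\im(p-\lambda_j)>0 .
\]
If $v>v_j$, Eq.~(\ref{growth}) makes this expression for the principal part exponentially small on a small circle around $\lambda_j$, whatever the order of the zero. If $v<v_j$, the same argument applies at $\lambda_j^*$, where $\re\theta_2$ has the opposite sign.

At a dark eigenvalue $t$, the solutions decaying at the two ends are null and orthogonal, and hence proportional to a single $\psi$. The pole of $\Pi_1$ is simple by Eq.~(\ref{bounds}), and its residue is a fixed multiple of $\psi\psi^\dagger J$. Both estimates $k=1,2$ of Eq.~(\ref{growth}) apply to $\psi$, so the residue is at most $e^{-2|\re\theta_2|+o(L)}$. It disappears unless $v=v(t)$.

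Finally, $\Pi_1^\infty$ has no singularities inside the bands. There $\re g\ge0$ in a punctured disc, by Eqs.~(\ref{g}) and~(\ref{Pi}), so any isolated singularity is removable.

\emph{Fifth, we identify the limits.} Suppose that $\Pi_3^\infty$ has no poles. Then $\Pi_3^\infty=e_{33}$, and $[U,e_{33}]=0$ means that $E_2^\infty=0$. This holds whenever $v$ differs from all $v_j$, which proves the first part of (A).

If $v$ also differs from the dark velocities, $Q^\infty=y(\Pi_1^\infty-\Pi_2^\infty)$ is single-valued and analytic, except possibly for poles at the band edges. These are excluded by the bound $Q^\infty=O(|\eta|^{-1/2})$ on a vertical approach. Thus $Q^\infty$ is a traceless $2\times2$ polynomial with leading term $\lambda^2{\rm diag}(1,-1)$ and square $P$, and $Q^\infty_x=[U,Q^\infty]$. Matching the powers of $\lambda$ gives Eq.~(\ref{Q}) with $q=E_1^\infty$. It also gives the stationary equation for $q$, with the original $\beta$, $C$ and $H$. By Eq.~(\ref{cubic}), the only bounded solutions are the copies of the lattice. This completes (A).

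Now let $\lambda_j$ be non-degenerate, and suppose that its pole survives. Then $v=v_j$, and no other eigenvalue contributes. Put $w=\psi_3^\infty(x,\lambda_j)\neq0$, and introduce the Darboux matrix
\be\label{D}
\mathcal D=1-\frac{2i\eta_j}{\lambda-\lambda_j^*}\Lambda,\qquad
\mathcal D^{-1}=1+\frac{2i\eta_j}{\lambda-\lambda_j}\Lambda,\qquad
\Lambda=\frac{ww^\dagger J}{\langle w,w\rangle}.
\ee
With $w=(f,\phi)$, it maps solutions for $E^\infty$ to solutions for $\hat E=E^\infty+4\eta_jf\phi^*/N[w]$. This field is bounded by Eq.~(\ref{cone}).

The projectors $\hat\Pi_k=\mathcal D\Pi_k^\infty\mathcal D^{-1}$ are regular at $\lambda_j$. For $k=1$, this is because $\Pi_1^\infty(\lambda_j)w=0$. For $k=3$, the factor $\mathcal D\psi_3^\infty$ vanishes at $\lambda_j$ and cancels the simple zero of $T$, while $\langle\psi_3^\infty(\lambda_j^*),w\rangle=-T(\lambda_j)=0$ removes the pole of $\mathcal D^{-1}$. By symmetry they are regular at $\lambda_j^*$ too. The preceding argument therefore applies to $\hat E$, which must be a copy of the lattice.

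Taking the residue of $\mathcal D$ at $\lambda_j^*$ shows that $w/N[w]$ solves the lattice problem at that point. It has $N>0$ for all $x$, so it cannot contain $\chi_1$, which would dominate at $-\infty$. It contains both $\chi_2$ and $\mathbf e_3$, since otherwise $\Pi_3^\infty=\mathcal D^{-1}e_{33}\mathcal D$ would have no pole. Hence $E^\infty$ is exactly the soliton~(\ref{sol}). The residue of its $\Pi_3^\infty$ decays exponentially away from the soliton center, uniformly over the lattice copy and $c$.

It remains to show that this soliton appears at exactly one place. Let $N_\pm(x,z)$ be the values of $N[\psi_3]$ at $\lambda_j$ and $\lambda_j^*$, respectively. As $x$ increases, $N_+$ falls from $1$ to $0$, and $N_-$ rises from $0$ to $1$. Choose $X_j(z)$ so that $N_+=N_-$ there. By Eq.~(\ref{cone}), the norm of the residue of $\Pi_3$ is comparable to $(N_+N_-)^{1/2}$. Differentiating $T=-\langle\psi_3(\lambda^*),\psi_3(\lambda)\rangle$ and using Cauchy's estimate gives
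\be
0<|T'(\lambda_j)|\lesssim N_+^{1/2}+N_-^{1/2}.
\ee
The residue is therefore bounded below at $X_j$, and the pole survives along every sequence $(X_j(z_n),z_n)$. Consequently $X_j/z\to v_j$, and all these limits are solitons with uniformly bounded centers. This proves the first part of (B).

For large fixed $r$ and large $z$, the residue at $X_j+r$ is arbitrarily small. Since $N_-$ increases, $N_+$ is small there, and by monotonicity it is small for all $x\ge X_j+r$. The same holds for $N_-$ on the left. Thus the pole disappears whenever $|x_n-X_j(z_n)|\to\infty$. If this happens for all $j$, then $E_2^\infty=0$. This proves Eq.~(\ref{res}).

We now apply these results to soliton mobility. The solitons~(\ref{sol}) are themselves admissible inputs. At $x\to-\infty$ they tend exponentially to $q$. At $x\to+\infty$ they tend exponentially to the transform of $q$ by the eigenvector $\chi_2$ of $Q$. That transform keeps $Q$ polynomial, and so produces a copy of the lattice. Every velocity in $(v_-,v_+)$ is therefore realized, and \emph{the limits~(\ref{vpm}) are sharp over all inputs}. An imperfectly prepared lattice defect changes the eigenvalues, but it cannot pin a soliton with $v_j\ne0$.

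Statement (B) also gives asymptotic stability. For the exact soliton, $\psi_k\propto\mathcal D^{-1}\chi_k$. Hence $T=(\lambda-\lambda_0)/(\lambda-\lambda_0^*)$, and there are no dark eigenvalues. Consider a smooth perturbation, decaying as above, which is small in $L^1(e^{\epsilon|x|}dx)$. The functions $W_{1,2}$ change uniformly little, so there is one simple eigenvalue near $\lambda_0$, and any others lie near the band edges. The velocities of those others are close to the four Whitham speeds, two of which are $v_\pm$. Thus, \emph{if $v(\lambda_0)\ne v(\mu_2),v(\mu_3)$, the perturbed field converges along its trajectory to an exact soliton with nearby power and velocity}.

Equation~(\ref{vpm}) quantifies the effect of imbalance observed in Ref.~\cite{Sukh}. For a flat-phase lattice,
\be
v_\pm=\pm\frac{2\kappa\sqrt m\,(1+\sqrt m)}{1+\sqrt m-\mathsf E/\mathsf K},
\ee
which is about $\pm1.65$ for the values $d=5$, $m=0.3$ used there. For the imbalanced example of that work, $a_1^2=0.1$ with $C>0$, the formula gives $v_-\approx-1.27$ and $v_+\approx2.30$. In general $v_+>|v_-|$ exactly when $C>0$, because then $B_+>B_-$. Since $B_+B_-=m\kappa^4$, strong imbalance at fixed $d$ and $m$ gives $v_+\simeq4a_1$ and $v_-\simeq-m\kappa^4/(a_1\Delta)\to0$. The transport of localized light then becomes one-way, although the linear spectrum of the probe is only shifted.

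In conclusion, we have proved that an exponentially localized beam of any power in a self-defocusing deformable lattice survives only along finitely many rays, and that it resolves into exact gap solitons when its eigenvalues are non-degenerate. The extreme Whitham speeds of the lattice are the sharp limits on its motion. Our method gives no rates of convergence, which Refs.~\cite{MT,Fan,Geng} obtain in their settings. It also leaves open the limiting profiles for degenerate eigenvalues, and the self-focusing case.

\end{document}
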